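\documentclass[reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{slogan}[equation]{Slogan}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem*{local}{Local Notation}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\pos}{\mathsf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
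\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Strat}{\mathsf{Strat}_{\pos}}
\newcommand{\ModR}{\mathsf{Mod}^{R}_{\pos}}
\newcommand{\LMod}{\mathsf{LMod}^{\mathsf{r.lax}}_{\mathsf{l.lax}.\pos}}
\newcommand{\LModL}{\mathsf{LMod}^{\mathsf{r.lax},L}_{\mathsf{l.lax}.\pos}(\mathsf{Pr}_{\mathsf{st}})}
\newcommand{\GD}{\mathcal{G}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\rlim}{\mathsf{lim}^{\mathsf{r.lax}}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\uhom}{\underline{\mathsf{hom}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Stratified reconstruction via corepresentable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

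\begin{abstract}
We give a short proof of the reconstruction theorem of Ayala, Mazel-Gee,
and Rozenblyum for stratified presentable stable $\infty$-categories,
including their metacosm adjunction over an arbitrary poset. The proof
describes the right-lax limit of a locally cocartesian fibration in terms
of the space-valued functors on its total $\infty$-category that are
corepresentable on each fiber. With this description the adjunction comes
from the Yoneda lemma, and convergence comes from the computation of one
finite limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

In \cite{AMGR}, Ayala, Mazel-Gee, and Rozenblyum study stratifications of
a \emph{noncommutative stack} $\cX$, that is, of a presentable stable
$\infty$-category. A stratification over a poset $\pos$ has strata $\cX_p$,
which are reflective subcategories of $\cX$. Together they form a locally
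cocartesian fibration $\GD(\cX)\subseteq\cX\times\pos$ over $\pos$, the
\emph{gluing diagram}. The reconstruction theorem \cite[Theorem A]{AMGR}
says that the right-lax limit is a fully faithful right adjoint to $\GD$,
and is inverse to $\GD$ when $\pos$ is down-finite. In that case $\cX$, its
objects, and its hom-spectra are all recovered from the strata.

We give a new proof of this theorem in its full generality. An object
$x\in\cX$ determines the functor $\Map_\cX(x,-)$ on $\GD(\cX)$. On the
stratum $\cX_p$ this functor is corepresented by the localization
$\Phi_p x$. We take this property as the definition of a glued object.

\begin{slogan}\label{slogan}
An object of the right-lax limit of $\cE\to\pos$ is a functor from $\cE$
to spaces that is corepresentable on each fiber.
\end{slogan}

\noindent The gluing maps and all their coherences are then contained in
the functoriality of a single functor. Colimits of glued objects are
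pointwise limits of functors. The universal property of the right-lax limit
is currying. Its closed subcategories come from extending functors by a
point, and its strata are embedded by the Yoneda embedding, corrected by
one pushout.

Our results, stated precisely in \S\ref{sub.theorems}, are the following.
\begin{itemize}
\item Theorem \ref{thm.A} is the \bit{reconstruction theorem} of
\cite{AMGR}, in all four of its parts.
\item Theorem \ref{thm.B} is a precise form of Slogan \ref{slogan}. It
compares \bit{fiberwise corepresentable functors} with the usual model of
the right-lax limit by diagrams on the subdivision $\sd(\pos)$.
\end{itemize}

\subsection{Relations with existing literature}

\subsubsection{The original proof}
In \cite[\S6.1]{AMGR} the right-lax limit is stratified first over $[1]$,
then inductively over $[n]$, and then over a general poset. This uses a
strictification of lax diagrams over $\sd(\pos)$ \cite[\S A.6]{AMGR}.
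Convergence is proved in \cite[\S6.2]{AMGR} by a further induction through
recollements. That induction uses pushforward stratifications, and so the
theory of alignment \cite[\S3]{AMGR}. We need none of these steps, and our
proofs use no result of \cite{AMGR}. We do keep one idea from
\cite[\S6.2]{AMGR}: a stratified functor into a right-lax limit is
recognized by its fiberwise right adjoints.

\subsubsection{Other reconstruction theorems}
The case $\pos=[1]$ is the theory of recollements \cite[\S A.8]{HA}.
Glasman proved a reconstruction theorem over finite posets
\cite[Theorem 3.21]{Gla}. The cancellation that we use in
\S\ref{sub.convergence} is the one familiar from fracture cubes, as there
and in \cite{ACB}.

The closest alternative proof is Shah's \cite{Sha}. For down-finite $\pos$
he constructs a recollement of the right-lax limit from each sieve in
$\pos$, and he explains that this gives an inductive proof of the
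equivalence between $\cX$ and its regluing. Our Lemma \ref{lem.square} is a
version of the simplest case of his decomposition, in which the sieve omits
one maximal element, and we prove it directly. More recently, Haeussler
Albi \cite{Hae} has treated $\pos=[n]$, and Dyckerhoff, Heine, Schneider,
and Tolmachov \cite[Theorem 3.10]{DHST} have treated finite posets. These
works do not require presentability. We know of no earlier proof of the
adjunction over an arbitrary poset other than the original one.

\subsubsection{Corepresentable functors and mates}
Lurie constructs the dual of a cocartesian fibration out of corepresentable
functors on its fibers \cite[\S8.6.5]{Ker}. Taking sections of his
construction gives Slogan \ref{slogan} for strict diagrams. The gluing of
dg-categories along a bimodule \cite{KL} is in the same spirit. We have not
found the locally cocartesian case, or its application to stratifications,
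in the literature. The argument for mates in \S\ref{sub.mates} is not new:
it is the two-variable argument of \cite{HHLN} and
\cite[\S\S B.4--B.5]{AMGR}, which becomes very short over a poset.

\subsection{Outline}
\begin{itemize}
\item[\S\ref{sec.overview}:] We recall the definitions and state the theorems.
\item[\S\ref{sec.limits}:] We prove Theorem \ref{thm.B} and deduce that
right-lax limits are presentable and stable.
\item[\S\ref{sec.reconstruction}:] We prove Theorem \ref{thm.A}.
\item[\S\ref{sec.lax}:] We match our definitions with the
$(\infty,2)$-categorical ones in \cite{AMGR}. This is the only place where
$(\infty,2)$-categories occur.
\end{itemize}

\subsection{Notation and conventions}

We fix a small poset $\pos$ and write $({\le}p)$ and $({<}p)$ for the
evident subposets. We call $\pos$ \bit{down-finite} if every $({\le}p)$ is
finite. We write $\cS$ for the $\infty$-category of small spaces, $\Map$ for
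mapping spaces, $\uhom$ for mapping spectra, and $f^R$ for the right adjoint
of $f$. Functor categories out of large $\infty$-categories are formed in a
larger universe.

Besides the Yoneda lemma, straightening, and Kan extensions
\cite[\S4.3.2]{HTT}, the main text uses the following standard facts.
\begin{enumerate}
\item[(F1)] A presheaf of spaces on a presentable $\infty$-category is
representable if and only if it carries small colimits to limits. Hence
colimit-preserving functors between presentable $\infty$-categories have
right adjoints, and these are accessible
\cite[5.5.2.2, 5.5.2.9]{HTT}.
\item[(F2)] Accessible $\infty$-categories are closed under pullbacks along
accessible functors \cite[5.4.6.6]{HTT}. Presentable $\infty$-categories are
closed under small limits along colimit-preserving functors
\cite[5.5.3.13]{HTT}. Stable $\infty$-categories are closed under small
limits along exact functors \cite[1.1.4.4]{HA}.
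\end{enumerate}

\section{Detailed overview}\label{sec.overview}

This section recalls the notions from \cite{AMGR} that enter the theorem,
together with their immediate properties, and then states our results.

\subsection{Stratified noncommutative stacks}

Let $\cX$ be a presentable stable $\infty$-category. A full presentable
stable subcategory $\cZ\subseteq\cX$ is \bit{closed} if its inclusion has a
right adjoint $y$ that preserves colimits. The right orthogonal $\cZ^\perp$
is the kernel of $y$, and it determines $\cZ$. The cofiber of $yx\to x$
always lies in $\cZ^\perp$. It follows that $y$ preserves colimits exactly
when $\cZ^\perp$ is closed under colimits.

Given closed subcategories $\cZ_p$ for $p\in\pos$ and a subset
$D\subseteq\pos$, let $\cZ_D$ be the stable subcategory generated under
colimits by the $\cZ_p$ with $p\in D$. Then
$\cZ_D^\perp=\bigcap_{p\in D}\cZ_p^\perp$, so $\cZ_D$ is again closed. We
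write $y_p\colon\cX\to\cZ_p$ for the right adjoint to the inclusion.

\begin{definition}
A \bit{stratification} of $\cX$ is an order-preserving family of closed
subcategories $(\cZ_p)_{p\in\pos}$ such that
\[
\cZ_\pos=\cX
\qquad\text{and}\qquad
y_p(\cZ_q)\subseteq\cZ_{({\le}p)\cap({\le}q)}\quad\text{for all }p,q.
\]
A morphism in the $\infty$-category $\Strat$ of stratified noncommutative
stacks is a colimit-preserving functor $f\colon\cX\to\cX'$ with
$f(\cZ_p)\subseteq\cZ'_p$ and $f(\cZ_p^\perp)\subseteq(\cZ'_p)^\perp$ for
all $p$.\footnote{Since $y_p$ is the quotient by $\cZ_p^\perp$, the second
condition says that $y'_pf$ factors through $y_p$. This is how it is phrased
in \cite[\S6.2]{AMGR}.}
\end{definition}

The \bit{stratum} $\cX_p$ is the presentable quotient $\cZ_p/\cZ_{<p}$, and
the \bit{geometric localization} $\Phi_p\colon\cX\to\cX_p$ is $y_p$ followed
by the quotient functor. It has a fully faithful right adjoint $\rho^p$, and
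we put $L_p=\rho^p\Phi_p$. Thus
\begin{equation}\label{eq.kernel}
\ker\Phi_p=\{x: y_px\in\cZ_{<p}\}
\qquad\text{and}\qquad
\rho^p(\cX_p)=(\ker\Phi_p)^\perp .
\end{equation}
The second formula holds for any exact localization of a stable
$\infty$-category.

\begin{lemma}\label{lem.basic}
Let $\cX\in\Strat$, and let $f\colon\cX\to\cX'$ be a morphism in $\Strat$.
\begin{enumerate}
\item The functor $\Phi_q$ kills $\cZ_p$ if $q\not\le p$, and it kills
$\cZ_p^\perp$ if $q\le p$.
\item If $q\not\le p$, then $y_p\rho^q\simeq0$.
\item The functor $f$ carries $\ker\Phi_p$ into $\ker\Phi'_p$. Hence $f^R$
carries $\rho^p(\cX'_p)$ into $\rho^p(\cX_p)$.
\item If $f$ is an equivalence of $\infty$-categories, then it is an
equivalence in $\Strat$.
\item If $\pos$ is down-finite, then the functors $\Phi_p$ are jointly
conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\not\le p$, then $y_q(\cZ_p)\subseteq\cZ_{<q}$. If $q\le p$, then
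$\cZ_p^\perp\subseteq\cZ_q^\perp$.

(2) By (1) and \eqref{eq.kernel}, we have
$\rho^q(\cX_q)\subseteq\cZ_p^\perp$.

(3) An object of $\ker\Phi_p$ is an extension of an object of $\cZ_p^\perp$
by an object of $\cZ_{<p}$. The functor $f$ respects these two
subcategories, and $\Phi'_p$ kills both. For the second claim, take right
orthogonals.

(4) Suppose that $fx\in\cZ'_p$. Then $f$ carries the cofiber of $y_px\to x$
into $\cZ'_p\cap(\cZ'_p)^\perp=0$, so $x\in\cZ_p$. Thus $f$ identifies
$\cZ_p$ with $\cZ'_p$, and so also identifies their orthogonals.

(5) Let $x\not\simeq0$. Since $\cZ_\pos=\cX$, some $y_px$ is nonzero. Choose
$p$ minimal with this property. Then $x$, and hence $y_px$, lies in
$\cZ_{<p}^\perp$. So $y_px\notin\cZ_{<p}$, that is, $\Phi_px\not\simeq0$.
\end{proof}

\subsection{Gluing diagrams and right-lax limits}\label{sub.modules}

For a functor $\pi\colon\cE\to\pos$ and a subposet $Q$, we write $\cE_Q$ for
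the preimage of $Q$. It is a full subcategory of $\cE$. The functor $\pi$ is
a locally cocartesian fibration exactly when each $\cE_q$ is reflective in
$\cE_{\le q}$. We write $\Gamma_q$ for the reflection. The locally
cocartesian morphisms are the units $e\to\Gamma_qe$, and the monodromy
functor $\Gamma^p_q$ is the restriction of $\Gamma_q$ to $\cE_p$.

\begin{definition}
A \bit{module} is a locally cocartesian fibration over $\pos$ with
presentable stable fibers and exact accessible monodromy functors. We write
$\ModR$ for the $\infty$-category of modules and those functors over $\pos$
that are right adjoints on each fiber.
\end{definition}

In \cite{AMGR} the same objects are organized into an $\infty$-category
$\LModL$, whose morphisms are the right-lax transformations that are left
adjoints on each fiber. Passing to adjoints gives an equivalence
\begin{equation}\label{eq.mates}
\LModL\simeq(\ModR)^\op ,
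\end{equation}
as we check in Proposition \ref{prop.mates}. We work with the right-hand
side throughout.

\begin{definition}
The \bit{gluing diagram} of $\cX\in\Strat$ is the full subcategory
\[
\GD(\cX)=\{(x,p):x\in\rho^p(\cX_p)\}\subseteq\cX\times\pos .
\]
\end{definition}

This is a module, with $\Gamma_q(x,p)=(L_qx,q)$ and
$\Gamma^p_q=\Phi_q\rho^p$. By Lemma \ref{lem.basic}(3), the functor
$f^R\times\id_\pos$ restricts to gluing diagrams. The restriction is a
fiberwise right adjoint, because a functor into a reflective subcategory is
a right adjoint if and only if its composite with the inclusion is. So we
have a functor $\GD\colon\Strat\to(\ModR)^\op$.

\begin{definition}
Let $\sd(\pos)$ be the poset of nonempty finite chains in $\pos$, regarded
as lying over $\pos$ via $\max$. The \bit{right-lax limit} of a locally
cocartesian fibration $\cE\to\pos$ is the full subcategory
\[
\rlim(\cE)\subseteq\Fun_{/\pos}(\sd(\pos),\cE)
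\]
on those $s$ that carry every inclusion $\varphi\subset\varphi\cup\{q\}$
with $q>\max\varphi$ to a locally cocartesian morphism.
\end{definition}

For $\varphi=\{p_0<\dots<p_n\}$, put
$\Gamma_\varphi=\Gamma^{p_{n-1}}_{p_n}\cdots\Gamma^{p_0}_{p_1}$. Then
$s(\varphi)\simeq\Gamma_\varphi s(\{p_0\})$, naturally in $s$. When
$\cE=\GD(\cX)$, we also regard $s$ as a diagram in $\cX$.

\subsection{The main theorems}\label{sub.theorems}

\begin{maintheorem}[{\cite[Theorem A]{AMGR}}]\label{thm.A}
Let $\pos$ be any poset.
\begin{enumerate}
\item \textbf{metacosm:} The functor $\GD\colon\Strat\to\LModL$ has a fully
faithful right adjoint. It carries $\cE$ to $\rlim(\cE)$, stratified by
\[
\cZ_p=\{s: s(\{q\})\simeq0\text{ for all }q\not\le p\}.
\]
\item \textbf{macrocosm:} For $\cX\in\Strat$, the unit
$g\colon\cX\to\rlim(\GD(\cX))$ has right adjoint $\lim_{\sd(\pos)}$. The
value of $g(x)$ on $\varphi=\{p_0<\dots<p_n\}$ is
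$L_{p_n}\cdots L_{p_0}x$.
\item \textbf{microcosm:} For $x\in\cX$, the unit of this second adjunction
is a morphism
\[
x\longrightarrow\lim_{\varphi\in\sd(\pos)}L_{p_n}\cdots L_{p_0}x .
\]
\item \textbf{nanocosm:} For $w\in\cX$, it induces a morphism
\[
\uhom_\cX(w,x)\longrightarrow\lim_{\varphi\in\sd(\pos)}
\uhom_{\cX_{p_n}}(\Phi_{p_n}w,\Gamma_\varphi\Phi_{p_0}x).
\]
\end{enumerate}
If $\pos$ is down-finite, then both adjunctions and both morphisms are
equivalences.
\end{maintheorem}

\noindent Proposition \ref{prop.cone} shows that the right adjoint in (1)
agrees, on morphisms as well, with the right-lax limit functor of
\cite{AMGR}.

\begin{definition}
Let $\cE\to\pos$ be a locally cocartesian fibration with $\cE$ locally
small. We write
\[
\Glue(\cE)\subseteq\Fun(\cE,\cS)^\op
\]
for the full subcategory on the functors whose restriction to each fiber is
corepresentable. We write $\langle x,e\rangle$ for the value of
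$x\in\Glue(\cE)$ at $e\in\cE$; it is contravariant in $x$. Functors
$\ev_p\colon\Glue(\cE)\to\cE_p$ are defined by
\[
\langle x,e\rangle\simeq\Map_{\cE_p}(\ev_px,e)\qquad(e\in\cE_p).
\]
\end{definition}

\begin{maintheorem}\label{thm.B}
For every such $\cE\to\pos$, the formula
\[
J(s)=\colim_{\varphi\in\sd(\pos)^\op}\Map_\cE(s(\varphi),-)
\]
defines an equivalence $J\colon\rlim(\cE)\to\Glue(\cE)$, and
$\ev_pJ(s)\simeq s(\{p\})$.
\end{maintheorem}

\begin{example}
Let $\pos=[1]$ and $x\in\Glue(\cE)$, and put $x_i=\ev_ix$. The morphism
$x_0\to\Gamma^0_1x_0$ carries $\id_{x_0}\in\langle x,x_0\rangle$ to a point
of $\langle x,\Gamma^0_1x_0\rangle\simeq\Map(x_1,\Gamma^0_1x_0)$. This is
the usual gluing map of a recollement.
\end{example}

\section{Right-lax limits as corepresentable functors}\label{sec.limits}

Here we prove Theorem \ref{thm.B}. The combinatorics is contained in
\S\ref{sub.chains}, the comparison is made in \S\ref{sub.comparison}, and
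presentability is deduced in \S\ref{sub.presentable}.

\begin{local}
Throughout this section, $\cE\to\pos$ is a locally cocartesian fibration
with $\cE$ locally small.
\end{local}

\subsection{Diagrams on subdivisions}\label{sub.chains}

\begin{lemma}\label{lem.collapse}
Let $p\in\pos$, and let $T\colon\sd(\pos)\to\cC$ be a functor such that
$T(\varphi)$ is terminal whenever $\max\varphi\not\le p$.
\begin{enumerate}
\item The functor $T$ is right Kan extended from $\sd({\le}p)$.
\item If $T$ also inverts $\varphi\subseteq\varphi\cup\{p\}$ whenever
$\max\varphi\le p$, then $\lim T$ exists and $\lim T\to T(\{p\})$ is an
equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain outside $\sd({\le}p)$ is contained in no chain of $\sd({\le}p)$,
which gives (1). For $\varphi\in\sd({\le}p)$, the least chain containing
both $\varphi$ and $p$ is $\varphi\cup\{p\}$. So in (2) the functor $T$ is
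right Kan extended from the chains with maximum $p$, and the least of these
is $\{p\}$.
\end{proof}

\begin{lemma}\label{lem.square}
Let $m\in\pos$ be a maximal element, and put $\pos'=\pos\setminus\{m\}$ and
$A=\sd({<}m)$. There is a pullback square
\begin{equation}\label{eq.square}
\begin{tikzcd}[column sep=2.2cm]
\rlim(\cE)\arrow{r}\arrow{d} & \Fun(A^\triangleleft,\cE_m)\arrow{d}\\
\rlim(\cE_{\pos'})\arrow{r}{s\,\mapsto\,\Gamma_m\circ s|_A} & \Fun(A,\cE_m)
\end{tikzcd}
\end{equation}
whose unlabeled functors are restrictions. Here $A^\triangleleft$ is the
poset of chains with maximum $m$, and its cone point is $\{m\}$.
\end{lemma}

\begin{proof}
Embed $A\times[1]$ in $\sd(\pos)$ by $(\varphi,0)\mapsto\varphi$ and
$(\varphi,1)\mapsto\varphi\cup\{m\}$. On nerves we then have an equality of
simplicial sets
\[
\sd(\pos)=\sd(\pos')\ \cup_{A\times\{0\}}\ (A\times[1])\
\cup_{A\times\{1\}}\ A^\triangleleft .
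\]
Indeed, consider a simplex $\varphi_0\subseteq\dots\subseteq\varphi_n$. If
$m\notin\varphi_n$, it lies in $\sd(\pos')$. If $m\in\varphi_n$, then
$m=\max\varphi_n$; the simplex lies in $A^\triangleleft$ when
$\varphi_0=\{m\}$, and in $A\times[1]$ otherwise. The overlaps are as shown.

The inclusions $\varphi\subset\varphi\cup\{q\}$ with $q>\max\varphi$ are
those in $\sd(\pos')$ together with the edges $\{\varphi\}\times[1]$. So
$\rlim(\cE)$ is the $\infty$-category of the following data: an object
$s\in\rlim(\cE_{\pos'})$; a natural transformation out of $s|_A$ that is
pointwise a reflection into $\cE_m$; and an extension of its target to a
functor $A^\triangleleft\to\cE_m$. Sending such a natural transformation to
its source is a trivial fibration, and the target is $\Gamma_m\circ s|_A$.
\end{proof}

\begin{observation}\label{obs.finite}
The poset $\sd(\pos)$ is the filtered union of the $\sd(Q)$ over finite
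$Q\subseteq\pos$. Hence $\rlim(\cE)\simeq\lim_Q\rlim(\cE_Q)$.
\end{observation}

\begin{lemma}\label{lem.minimal}
Suppose that every fiber $\cE_p$ has an initial object. Call
$s\in\rlim(\cE)$ \emph{minimal} if $s(\{p\})$ is initial in $\cE_p$ for all
$p$. Then a minimal object exists, and every minimal object is initial in
$\rlim(\cE)$.
\end{lemma}

\begin{proof}
For finite $\pos$ we induct using \eqref{eq.square}, the empty poset being
trivial. A functor $v\colon A^\triangleleft\to\cE_m$ is left Kan extended
from $A$ exactly when its value at the cone point is initial. So every
functor $A\to\cE_m$ has an extension $v$ of this kind, and
$\Map(v,v')\simeq\Map(v|_A,v'|_A)$ for all $v'$. By \eqref{eq.square}, every
minimal object over $\pos'$ therefore extends to a minimal object over
$\pos$. Moreover, for minimal $s$ and any $t$, the space $\Map(s,t)$ is
equivalent to the mapping space between their restrictions to $\sd(\pos')$,
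which is contractible by induction.

For general $\pos$, use Observation \ref{obs.finite}. The minimal objects
over each finite $Q$ form a contractible $\infty$-groupoid, and restriction
preserves minimality. So the limit contains a minimal object. The mapping
spaces out of any minimal object are limits of contractible spaces.
\end{proof}

\subsection{The comparison}\label{sub.comparison}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Let $j\colon\cE\to\Fun(\cE,\cS)^\op$ be the Yoneda embedding, so that
$J(s)=\lim(j\circ s)$. For $e\in\cE_p$, the space $\Map_\cE(s(\varphi),e)$
is empty unless $\max\varphi\le p$. When $\max\varphi\le p$, it is unchanged
by adjoining $p$ to $\varphi$. Lemma \ref{lem.collapse}, applied with
$\cC=\cS^\op$, shows that
\begin{equation}\label{eq.fiber}
\text{the projection }J(s)\to j(s(\{p\}))\text{ is an equivalence on }\cE_p .
\end{equation}
Thus $J(s)\in\Glue(\cE)$ and $\ev_pJ(s)\simeq s(\{p\})$.

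Now fix $x\in\Glue(\cE)$, and let $\cL\to\cE$ be the left fibration that it
classifies. By the Yoneda lemma, $\cL$ is the $\infty$-category of pairs
$(e,\,x\to j(e))$. All morphisms of $\cL$ are cocartesian over $\cE$. So
$\cL\to\pos$ is a locally cocartesian fibration, and a morphism of $\cL$ is
locally cocartesian exactly when its image in $\cE$ is. A morphism
$x\to J(t)$ is a cone from $x$ to $j\circ t$, that is, a lift of $t$ to
$\cL$. Therefore
\begin{equation}\label{eq.comma}
\{(t\in\rlim(\cE),\ \eta\colon x\to J(t))\}\simeq\rlim(\cL).
\end{equation}

An object $(e,\,x\to j(e))$ of $\cL_p$ is initial exactly when $x\to j(e)$
is an equivalence on $\cE_p$. Such an object exists because $x$ is
corepresentable on $\cE_p$. So Lemma \ref{lem.minimal} applies to $\cL$. By
\eqref{eq.fiber}, the minimal objects of \eqref{eq.comma} are the pairs
$(t,\eta)$ in which $\eta$ is an equivalence.

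Since a minimal object exists, $J$ is essentially surjective. Taking
$x=J(s)$, the pair $(s,\id)$ is minimal and hence initial. This says that
$\Map(s,t)\to\Map(J(s),J(t))$ is an equivalence for all $t$.
\end{proof}

\subsection{Presentability}\label{sub.presentable}

\begin{cor}\label{cor.presentable}
If $\cE$ is a module, then $\Glue(\cE)$ is presentable and stable. Its
colimits are the pointwise limits of functors. The functors $\ev_p$ preserve
colimits and are jointly conservative.
\end{cor}

\begin{proof}
Joint conservativity is the Yoneda lemma. On $\cE_p$ we have
\[
\lim_i\langle x_i,-\rangle\simeq\Map_{\cE_p}(\colim_i\ev_px_i,-).
\]
So $\Glue(\cE)$ is cocomplete, with colimits as stated, and each $\ev_p$
preserves them.

It remains to show that $\Glue(\cE)\simeq\rlim(\cE)$ is accessible and
stable. For finite $\pos$ we induct using \eqref{eq.square}. Its right
vertical functor is exact and accessible. So is its lower functor, whose
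components are $\Gamma_m\Gamma_\varphi\ev_{\min\varphi}$. Now apply (F2).
For general $\pos$, the transition functors in Observation \ref{obs.finite}
preserve colimits, because they commute with the $\ev_p$. Apply (F2) again.
\end{proof}

\section{The reconstruction theorem}\label{sec.reconstruction}

Here we prove Theorem \ref{thm.A}, using $\Glue(\cE)$ in place of
$\rlim(\cE)$. We give its universal property in \S\ref{sub.universal} and
stratify it in \S\ref{sub.stratification}. The adjunction follows in
\S\ref{sub.metacosm}, and convergence in \S\ref{sub.convergence}.

\begin{local}
Throughout this section, $\pi\colon\cE\to\pos$ is a module.
\end{local}

\subsection{The universal property}\label{sub.universal}

\begin{prop}\label{prop.universal}
Let $\cX$ be a presentable $\infty$-category. The formula
\[
\langle fx,e\rangle\simeq\Map_\cX(x,re)
\]
gives an equivalence between the space of colimit-preserving functors
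$f\colon\cX\to\Glue(\cE)$ and the space of functors $r\colon\cE\to\cX$ that
are right adjoints on each fiber. Under it, $\ev_pf$ is left adjoint to
$r|_{\cE_p}$.
\end{prop}

\begin{proof}
Consider the following conditions on a functor
$M\colon\cX^\op\times\cE\to\cS$:
\begin{enumerate}
\item[(i)] each $M(x,-)$ is corepresentable on each fiber;
\item[(ii)] each $M(-,e)$ is representable.
\end{enumerate}
A functor $M$ satisfying (i) is a functor $f\colon\cX\to\Glue(\cE)$. By
(F1) and Corollary \ref{cor.presentable}, it satisfies (ii) exactly when $f$
preserves colimits. A functor $M$ satisfying (ii) is a functor
$r\colon\cE\to\cX$. It satisfies (i) exactly when each $r|_{\cE_p}$ has a
left adjoint, which is then $\ev_pf$.
\end{proof}

Let $\rho\colon\cE\to\Glue(\cE)$ correspond to the identity functor. Thus
$\langle x,e\rangle\simeq\Map(x,\rho e)$, and the equivalence of Proposition
\ref{prop.universal} is $f\mapsto f^R\rho$.

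\begin{lemma}\label{lem.yoneda}
The functor $(\rho,\pi)\colon\cE\to\Glue(\cE)\times\pos$ is fully faithful.
\end{lemma}

\begin{proof}
Let $e\in\cE_p$, and let $0_p$ be the zero object of $\cE_p$. The morphism
$e\to0_p$ gives a pushout in $\Fun(\cE,\cS)$,
\[
h=\Map_\cE(e,-)\ \sqcup_{\Map_\cE(0_p,-)}\ \pt .
\]
The monodromy functors preserve zero objects. So $\Map_\cE(0_p,-)$ is
contractible on $\cE_q$ if $p\le q$, and it is empty on $\cE_q$ otherwise.
Hence on $\cE_q$ the functor $h$ is
$\Map_\cE(e,-)\simeq\Map_{\cE_q}(\Gamma^p_qe,-)$ if $p\le q$, and is $\pt$
otherwise. In particular $h\in\Glue(\cE)$.

The constant functor $\pt$ is the zero object of $\Glue(\cE)$, and
$\langle x,0_p\rangle$ is contractible for all $x\in\Glue(\cE)$. Therefore
\[
\Map_{\Glue(\cE)}(x,h)\simeq
\langle x,e\rangle\times_{\langle x,0_p\rangle}\Map_{\Glue(\cE)}(x,0)
\simeq\langle x,e\rangle .
\]
So $h\simeq\rho e$, with universal element the image of $\id_e$. The map
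\[
\Map_\cE(e,e')\longrightarrow\Map(\rho e,\rho e')\simeq h(e')
\]
is thus the structure map of the pushout. We have seen that it is an
equivalence when $p\le\pi e'$. When $p\not\le\pi e'$, the mapping spaces in
$\cE$ and in $\Glue(\cE)\times\pos$ are both empty.
\end{proof}

\subsection{The stratification}\label{sub.stratification}

\begin{prop}\label{prop.stratification}
The subcategories $\cZ_p=\{x:\ev_qx\simeq0\text{ for all }q\not\le p\}$
form a stratification of $\Glue(\cE)$, for which
\[
\cZ_p^\perp=\{x:\ev_qx\simeq0\text{ for all }q\le p\}
\qquad\text{and}\qquad
\ker\Phi_p=\ker\ev_p .
\]
Moreover, $(\rho,\pi)$ is an equivalence $\cE\simeq\GD(\Glue(\cE))$ over
$\pos$.
\end{prop}

\begin{proof}
For a down-closed subset $D\subseteq\pos$, put
$\cY_D=\{x:\ev_qx\simeq0\text{ for all }q\notin D\}$. This is presentable
and stable by (F2). There are no morphisms into $\cE_D$ from its complement.
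So right Kan extension from $\cE_D$ is extension by $\pt$, and $\cY_D$
consists of the objects of $\Glue(\cE)$ that are right Kan extended from
$\cE_D$. Restricting to $\cE_D$ and then extending by $\pt$ therefore gives
a right adjoint $y_D$ to the inclusion of $\cY_D$. It satisfies
\begin{equation}\label{eq.truncation}
\ev_qy_D\simeq\ev_q\ \text{ for }q\in D,
\qquad
\ev_qy_D\simeq0\ \text{ for }q\notin D .
\end{equation}
By Corollary \ref{cor.presentable}, $y_D$ preserves colimits. So $\cY_D$ is
closed, and $\cY_D^\perp=\{x:\ev_qx\simeq0\text{ for all }q\in D\}$.

Now $\cZ_p=\cY_{({\le}p)}$. Hence
$\cZ_D^\perp=\bigcap_{p\in D}\cZ_p^\perp=\cY_D^\perp$, and so
$\cZ_D=\cY_D$. In particular $\cZ_\pos=\Glue(\cE)$. By
\eqref{eq.truncation}, we have
$y_p(\cZ_q)\subseteq\cZ_{({\le}p)\cap({\le}q)}$, and $y_px\in\cZ_{<p}$
exactly when $\ev_px\simeq0$. This proves all but the last assertion.

The right adjoint $\rho|_{\cE_p}$ of $\ev_p$ is fully faithful by Lemma
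\ref{lem.yoneda}. So its image is $(\ker\ev_p)^\perp=(\ker\Phi_p)^\perp$,
which is the $p$th fiber of $\GD(\Glue(\cE))$ by \eqref{eq.kernel}. Thus
the fully faithful functor $(\rho,\pi)$ has image $\GD(\Glue(\cE))$.
\end{proof}

\subsection{The metacosm adjunction}\label{sub.metacosm}

\begin{proof}[Proof of Theorem \ref{thm.A}(1)]
Let $\cX\in\Strat$, and let $f$ and $r$ correspond under Proposition
\ref{prop.universal}. We claim that the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a morphism in $\Strat$;
\item[(ii)] $\ev_pf$ kills $\ker\Phi_p\subseteq\cX$ for all $p$;
\item[(iii)] $r(\cE_p)\subseteq\rho^p(\cX_p)$ for all $p$.
\end{enumerate}
Condition (i) implies (ii) by Lemma \ref{lem.basic}(3) and Proposition
\ref{prop.stratification}. Conversely, (ii) and Lemma \ref{lem.basic}(1)
show that $\ev_qf$ kills $\cZ_p$ for $q\not\le p$ and kills $\cZ_p^\perp$
for $q\le p$. By Proposition \ref{prop.stratification}, this is (i).
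Finally, (ii) and (iii) are equivalent by \eqref{eq.kernel}, since $\ev_pf$
is left adjoint to $r|_{\cE_p}$.

Condition (iii) says that $(r,\pi)$ is a morphism $\cE\to\GD(\cX)$ in
$\ModR$. Since $r\simeq f^R\rho$, the map
\[
\Map_{\Strat}(\cX,\Glue(\cE))\longrightarrow\Map_{\ModR}(\cE,\GD(\cX)),
\qquad f\longmapsto\GD(f)\circ(\rho,\pi),
\]
is therefore an equivalence. So $\GD\colon\Strat\to(\ModR)^\op$ has a right
adjoint $\cE\mapsto\Glue(\cE)$ with counit $(\rho,\pi)$. This counit is an
equivalence by Proposition \ref{prop.stratification}, so the right adjoint
is fully faithful. Theorem \ref{thm.B} identifies its values with those in
the statement.
\end{proof}

\subsection{Convergence}\label{sub.convergence}

\begin{proof}[Proof of the rest of Theorem \ref{thm.A}]
The unit $g\colon\cX\to\Glue(\GD(\cX))$ corresponds under Proposition
\ref{prop.universal} to the projection $\GD(\cX)\to\cX$. That is,
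\[
\langle gx,(x',p)\rangle\simeq\Map_\cX(x,x')
\qquad\text{and}\qquad
\ev_pg\simeq\Phi_p .
\]
So the diagram corresponding to $gx$ has value $L_px$ on $\{p\}$, and hence
value $L_{p_n}\cdots L_{p_0}x$ on $\varphi$. For $s\in\rlim(\GD(\cX))$ we
have
\[
\Map(gx,J(s))\simeq\lim_\varphi\langle gx,s(\varphi)\rangle
\simeq\lim_\varphi\Map_\cX(x,s(\varphi))\simeq\Map_\cX(x,\lim s).
\]
This proves (2) and (3). For (4), apply $\uhom_\cX(w,-)$ and use
$L_{p_n}\cdots L_{p_0}\simeq\rho^{p_n}\Gamma_\varphi\Phi_{p_0}$ together
with $\Phi_{p_n}\dashv\rho^{p_n}$.

Now let $\pos$ be down-finite. The counit $g(\lim s)\to J(s)$ is given by
the limit cone. So its image under $\ev_p$ is obtained by applying $\Phi_p$
to the projection $\lim s\to s(\{p\})$. We show that this is an equivalence.

The functor $y_p\colon\cX\to\cZ_p$ preserves limits. By Lemma
\ref{lem.basic}(2), it kills $s(\varphi)$ whenever $\max\varphi\not\le p$.
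So Lemma \ref{lem.collapse}(1) gives
\[
y_p\lim_{\sd(\pos)}s\simeq\lim_{\sd({\le}p)}y_ps .
\]
The limit on the right is finite, so the exact functor $\cZ_p\to\cX_p$
preserves it. Hence
\[
\Phi_p\lim_{\sd(\pos)}s\simeq\lim_{\sd({\le}p)}\Phi_ps\simeq\Phi_ps(\{p\}).
\]
The last step is Lemma \ref{lem.collapse}(2) for the poset $({\le}p)$. It
applies because $\Phi_p$ inverts the unit
$s(\varphi)\to s(\varphi\cup\{p\})\simeq L_ps(\varphi)$.

Since the $\ev_p$ are jointly conservative, the counit is an equivalence.
Since $\ev_pg\simeq\Phi_p$, the functor $g$ is conservative by Lemma
\ref{lem.basic}(5). By a triangle identity, the unit of the adjunction in
(2) is then an equivalence too. So this adjunction and the morphisms in (3)
and (4) are equivalences. By Lemma \ref{lem.basic}(4), $g$ is an equivalence
in $\Strat$, so the adjunction in (1) is an equivalence.
\end{proof}

\appendix

\section{Right-lax morphisms}\label{sec.lax}

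In \cite[\S A.3]{AMGR}, the target of $\GD$ and the functoriality of
right-lax limits are defined in the language of $(\infty,2)$-categories.
This appendix unwinds those definitions and checks that they agree with the
ones used above.

\subsection{Families}

Let $\cB$ be the $(\infty,2)$-category that corepresents unital left-lax
functors out of $\pos$. The $\infty$-category $\LMod$ has as objects the
functors $\cB\to\Cat$, and as morphisms the functors over the base between
their cartesian unstraightenings. To read this definition we use three
general straightening theorems.
\begin{itemize}
\item Functors over the base between cartesian unstraightenings are the same
as oplax transformations, defined by the Gray tensor product
\cite[Theorem A and its cartesian variant]{AGH}. So a functor $\cC\to\LMod$
from an $\infty$-category is the same as a functor
$\cB\to\Fun^{\mathsf{lax}}(\cC,\Cat)$.
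\item Naturally in $\cC$, the $(\infty,2)$-category
$\Fun^{\mathsf{lax}}(\cC,\Cat)$ is the full subcategory of $\Cat_{/\cC}$ on
the cocartesian fibrations \cite[Theorem E]{HHLN}.
\item Functors $\cB\to\Cat$ and their strict transformations are the same as
locally cocartesian fibrations over $\pos$ and the functors over $\pos$ that
preserve locally cocartesian morphisms \cite[Theorem 3.8.1]{Goo}.
\end{itemize}
Thus a functor $\cC\to\LMod$ is a \bit{family}, by which we mean a functor
$(u,\pi)\colon\cW\to\cC\times\pos$ such that
\begin{enumerate}
\item[(a)] $\pi$ is a locally cocartesian fibration, and $u$ inverts its
locally cocartesian morphisms;
\item[(b)] each $\cW_p\to\cC$ is a cocartesian fibration.
\end{enumerate}
The same description is given in \cite[\S B.4]{AMGR}. It is all that we use
below.

\subsection{Passing to adjoints}\label{sub.mates}

\begin{prop}\label{prop.mates}
There is an equivalence \eqref{eq.mates} that is the identity on objects and
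passes to adjoints on fibers.
\end{prop}

\begin{proof}
We first show that two conditions on a functor
$(u,\pi)\colon\cW\to\cC\times\pos$ are equivalent:
\begin{enumerate}
\item[(i)] (a) holds, and each $\cW_p\to\cC$ is a cartesian fibration;
\item[(ii)] $u$ is a cartesian fibration whose cartesian morphisms are
inverted by $\pi$, and each $\cW_c\to\pos$ is a locally cocartesian
fibration.
\end{enumerate}
Assume (i), and let $v\in\cW$. On $\cW_p$, the functor $\Map_\cW(v,-)$ is
either empty or equivalent to $\Map_{\cW_p}(\Gamma_pv,-)$, compatibly with
$u$. So the cartesian morphisms of $\cW_p\to\cC$ are $u$-cartesian. Passing
to fibers over an identity morphism of $\cC$ shows that $v\to\Gamma_pv$ is
also locally cocartesian in $\cW_{uv}$. This gives (ii).

Assume (ii), and let $v\to v'$ be locally cocartesian in $\cW_c$, with
$\pi v'=p$. Let $w\in\cW_p$. The fiber of $\Map_\cW(v',w)\to\Map_\cW(v,w)$
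over $\alpha\colon c\to uw$ is
\[
\Map_{\cW_c}(v',\alpha^*w)\longrightarrow\Map_{\cW_c}(v,\alpha^*w).
\]
This is an equivalence because $\alpha^*w$ lies over $p$. So $v\to v'$ is
locally cocartesian for $\pi$, which gives (a). The $u$-cartesian morphisms
with target in $\cW_p$ lie in $\cW_p$, which gives the rest of (i).

A cocartesian fibration is also cartesian exactly when its transport
functors are left adjoints, and dually \cite[5.2.2.5]{HTT}. So a functor
$\cC\to\LModL$ is a functor $(u,\pi)$ that satisfies (i) and (b) and whose
fibers $\cW_c$ are modules. By ordinary straightening, a functor
$\cC^\op\to\ModR$ is a functor $(u,\pi)$ that satisfies (ii) and (b) and
whose fibers $\cW_c$ are modules. These two spaces agree, naturally in
$\cC$.
\end{proof}

\subsection{The limit cone}

In \cite{AMGR}, the right-lax limit functor is the right adjoint of
$\const\colon\Cat\to\LMod$, which carries $\cX$ to $\cX\times\pos$.

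\begin{prop}\label{prop.cone}
Let $\cE$ be a module. The morphism $\const(\Glue(\cE))\to\cE$ that
corresponds to $(\rho,\pi)$ under \eqref{eq.mates} exhibits $\Glue(\cE)$ as
the value at $\cE$ of the right adjoint of $\const$.
\end{prop}

\begin{proof}
A morphism $\const(\cX)\to\cE$ is a family $\cW$ over $[1]$ with fibers
$\cX\times\pos$ and $\cE$. An $\infty$-category over $[1]$ with these fibers
is the same as a correspondence $N(x,p;e)=\Map_\cW((x,p),e)$
\cite[\S2.3.1]{HTT}, \cite{AF}. It lies over $\pos$ exactly when $N$ is
empty unless $p\le\pi e$.

Condition (a) says that $N(x,q;e)\to N(x,p;e)$ is an equivalence whenever
$p\le q\le\pi e$. The projection to $\cE$ from
$\{(p,e)\in\pos^\op\times\cE:p\le\pi e\}$ is a cocartesian fibration with
weakly contractible fibers, so it is the localization at the morphisms in
its fibers. Thus such an $N$ is the same as a functor
$M\colon\cX^\op\times\cE\to\cS$, with $N(x,p;e)\simeq M(x,e)$ for
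$p\le\pi e$. Condition (b) says that each $M(x,-)$ is corepresentable on
each fiber. Hence
\[
\Map(\const(\cX),\cE)\simeq\Map(\cX,\Glue(\cE)).
\]

This is natural in $\cX$, because precomposition with $\const(f)$ restricts
$N$ along $f$. Indeed, in the family over $[2]$ that exhibits the composite,
restriction along the cocartesian morphism $(x,p)\to(fx,p)$ is an
equivalence on maps to $e$ when $p=\pi e$, and hence whenever $p\le\pi e$.

Finally, the identity of $\Glue(\cE)$ corresponds to
$M=\langle-,-\rangle\simeq\Map(-,\rho(-))$. Its family is the cartesian
fibration over $[1]$ classified by $(\rho,\pi)$.
\end{proof}

These cones are natural in $\cE$, since $(\rho,\pi)$ is the counit
constructed in \S\ref{sub.metacosm}. So the right adjoint in Theorem
\ref{thm.A}(1) lifts the right-lax limit functor of \cite{AMGR}. Likewise,
$g$ classifies the cone obtained from the inclusion
$\GD(\cX)\subseteq\cX\times\pos$ by passing to adjoints, so it is the gluing
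functor of \cite[\S2.5]{AMGR}.

\begin{thebibliography}{AMGR}

\bibitem[AGH]{AGH}
F.~Abell\'an, A.~Gagna, and R.~Haugseng, \emph{Straightening for lax
transformations and adjunctions of $(\infty,2)$-categories},
arXiv:2404.03971.

\bibitem[ACB]{ACB}
O.~Antol\'in-Camarena and T.~Barthel, \emph{Chromatic fracture cubes},
Equivariant topology and derived algebra, London Math. Soc. Lecture Note
Ser. 474, Cambridge Univ. Press, 2022, 100--118.

\bibitem[AF]{AF}
D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories},
High. Struct. \textbf{4} (2020), no.~1, 168--265.

\bibitem[AMGR]{AMGR}
D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{Stratified noncommutative
geometry}, Mem. Amer. Math. Soc. \textbf{297} (2024), no.~1485;
arXiv:1910.14602.

\bibitem[DHST]{DHST}
T.~Dyckerhoff, T.~Heine, S.~Schneider, and K.~Tolmachov, \emph{Lax descent
and foliated Verdier duality}, arXiv:2610.29977.

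\bibitem[Gla]{Gla}
S.~Glasman, \emph{Stratified categories, geometric fixed points and a
generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem[Hae]{Hae}
R.~Haeussler Albi, \emph{Semiorthogonal decompositions of stable
$\infty$-categories}, arXiv:2608.31020.

\bibitem[HHLN]{HHLN}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Lax monoidal
adjunctions, two-variable fibrations and the calculus of mates},
Proc. Lond. Math. Soc. \textbf{127} (2023); arXiv:2011.08808.

\bibitem[KL]{KL}
A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational
singularities}, Int. Math. Res. Not. IMRN (2015), no.~13, 4536--4625.

\bibitem[Goo]{Goo}
J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I},
arXiv:0905.0462.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton
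Univ. Press, 2009.

\bibitem[Ker]{Ker}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net/tag/04DS}.

\bibitem[Sha]{Sha}
J.~Shah, \emph{Recollements and stratification}, arXiv:2110.06567.

\end{thebibliography}

\end{document}
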